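\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\ep}{\epsilon}
\newcommand{\vt}{\vartheta}
\newcommand{\E}{\mathbf{E}}
\newcommand{\opt}{\mathrm{Opt}}
\newcommand{\rk}{\mathrm{rk}}
\newcommand{\spn}{\mathrm{span}}
\newcommand{\tO}{\tilde O}

\title{Targeted Sampling in Auction Design:\\ Tight Bounds With and Without Adaptivity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the targeted sampling model of Hu, Huang, Shen, and Wang, a seller learns an auction by sampling each buyer's prior on quantile intervals of length at least $\Delta$. Up to logarithmic factors, we determine how many samples per buyer are needed to learn an $\ep$-optimal single-item auction with $n\ge2$ buyers, for small $\ep$. The bounds cover every $\Delta\in[0,1]$, all four standard families of priors, and both nonadaptive and adaptive sellers. For monotone hazard rate priors, the earlier bound $\tO(\ep^{-1}+n\Delta\ep^{-2})$ becomes $\tilde\Theta(\ep^{-1}+(\sqrt{n\Delta}+n\Delta)\ep^{-3/2})$ with one round of sampling, and $\tilde\Theta(\ep^{-1/2}+n\Delta\ep^{-3/2})$ with two or more. Two rounds also suffice for regular priors. For values in $[0,1]$ and $1/n\le\Delta\le1/2$, every further round helps: the complexity with $r$ rounds is $\tilde\Theta(n\Delta\,\ep^{-3/2-3/(4^{r+1}-10)})$. The upper bounds extend to every matroid, with its density in place of $n$.
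\end{abstract}

\section{Introduction}

A gallery is about to auction a painting to three collectors. Myerson's optimal auction \cite{Mye} requires their value distributions, so the gallery turns to a broker who holds records of comparable customers. The broker will sell a random record from any percentile range, as long as the range is not too narrow. Each order takes time to fill. \emph{How many records must the gallery buy, and how many does it save by placing several orders instead of one?}

Hu, Huang, Shen, and Wang \cite{HHSW} formalized the first question. Their seller samples from quantile intervals of length at least $\Delta$. The case $\Delta=1$ is the i.i.d.\ model of Cole and Roughgarden \cite{CR}, and $\Delta=0$ is the quantile query model of Chen, Li, Li, and Lu \cite{CLLL}. The main theorem of \cite{HHSW} gives multi-buyer upper bounds for four families of priors, using algorithms that fix all their intervals in advance. It does not say whether these bounds are optimal, with or without adaptivity.

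\subsection{Our Contributions}

\subsubsection*{One Round versus Many}

We allow the feasible sets of winners to form any matroid. Let $\chi$ be its density, the largest ratio of size to rank among sets of buyers. Thus $\chi=n$ for a single item and $\chi=n/k$ for $k$ identical items. Put $d=\chi H\Delta$ for $[1,H]$-bounded priors and $d=\chi\Delta$ otherwise, and define
\[
B(x)=\frac{(2\Delta-1)^+}{\ep^2(1-\Delta+x)}~.
\]
This term vanishes when $\Delta\le1/2$. Table~\ref{tab} lists our bounds.

\begin{table}[h]
\centering\small
\renewcommand{\arraystretch}{1.35}
\begin{tabular}{|c|c|c|c|}
\hline
Family & Hu et al.\ \cite{HHSW} & One round & Adaptive\\
\hline
$[0,1]$ & $\ep^{-1}+d\ep^{-2}$ & $\ep^{-1}+d\ep^{-2}$ & $\ep^{-1}+(\sqrt d+d)\ep^{-3/2}+B(\frac1\chi)$\\
\hline
$[1,H]$ & $\sqrt H\ep^{-1}+d\ep^{-2}$ & $\ep^{-1}+d\ep^{-2}$ & $\ep^{-1}+(\sqrt d+d)\ep^{-3/2}+B(\frac1{\chi H})$\\
\hline
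Regular & $\ep^{-3/2}+d\ep^{-3}$ & $\ep^{-1}+d\ep^{-2}+B(\frac\ep\chi)$ & $\ep^{-1/2}+d\ep^{-2}+B(\frac\ep\chi)$\\
\hline
MHR & $\ep^{-1}+d\ep^{-2}$ & $\ep^{-1}+(\sqrt d+d)\ep^{-3/2}$ & $\ep^{-1/2}+d\ep^{-3/2}$\\
\hline
\end{tabular}
\caption{Targeted samples per buyer, up to logarithmic factors. The bounds of \cite{HHSW} are for a single item. MHR stands for monotone hazard rate.}
\label{tab}
\end{table}

For a single item and $n\ge2$, all eight entries in the last two columns are tight for every $\Delta$. The one-round entries for regular and MHR priors are tight in every matroid with $\chi\ge2$. The bounded entries are tight whenever $\chi=n/k\ge2$, where $k$ is the rank. The MHR lower bounds assume $\ep=O(1/\log\chi)$.

So the $[0,1]$ bound of \cite{HHSW} is optimal among nonadaptive algorithms, and their other three bounds are not. For regular and MHR priors, a second round gives all that adaptivity can give.

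\subsubsection*{Limited Rounds}

Bounded priors behave differently. For a single item, values in $[0,1]$, and $1/n\le\Delta\le1/2$, the complexity with $r$ rounds is $\tilde\Theta(n\Delta\ep^{-\gamma_r})$, where
\[
\gamma_r=\frac32+\frac3{4^{r+1}-10}~;\qquad \gamma_1=2,\quad\gamma_2=\frac{14}9,\quad\gamma_3=\frac{62}{41}~.
\]

\subsubsection*{Techniques}

The upper bounds have three ingredients.

\paragraph{Pricing Lemma.} It is enough to find, for each buyer and each production cost, a nearly optimal posted price, provided that all the errors have the same direction.

\paragraph{Probe Lemma.} The largest of $\tO(1+\Delta/h)$ samples from $[x,x+\Delta]$ comes from a quantile within $h$ of $x$. The cost is linear in $1/h$, whereas estimating a frequency has quadratic cost. The term $B$ pays for the quantiles in $(1-\Delta,\Delta)$, where no interval can end.

\paragraph{Most Pinpoints Can Be Skipped.} The prior between two probes can be recovered by counting ordinary samples, or from concavity.

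\medskip
We leave open the logarithmic factors, the round tradeoff for bounded priors outside the above setting, and the adaptive complexity of regular and MHR priors in a given matroid of higher rank.

\subsection{Related Works}

The closest work is \cite{HHSW}, from which we take the model and the use of a grid of pinpoints. At $\Delta=0$, Chen et al.\ \cite{CLLL} used a geometric grid to obtain $\tO(\ep^{-1})$ queries per buyer, with a matching nonadaptive lower bound for regular priors. At $\Delta=1$, Guo, Huang, and Zhang \cite{GHZ} obtained tight bounds and also treated matroids. We use their idea of a dominated estimate, and their lower bound template in which unknown buyers compete with a known one. Their $\tilde\Omega(n\ep^{-2})$ MHR bound uses discrete MHR distributions, which are outside the class defined below.

One case of the Pricing Lemma is essentially the strong revenue monotonicity of Devanur, Huang, and Psomas \cite{DHP}, which fails beyond matroids \cite{CHMY}. Appendix~\ref{app} extends the single-buyer MHR argument of Huang, Mansour, and Roughgarden \cite{HMR}. Jin et al.\ \cite{JTWZ} combine local sample estimates with pricing queries for one buyer. Approximating a concave function from $\ep^{-1/2}$ adaptive evaluations is classical \cite{Rote}, and Paes Leme et al.\ \cite{PSTW} applied this idea to regular distributions. Exponents that converge geometrically in the number of rounds also arise in batched bandits \cite{PRCS}. Our lower bounds use the testing methods of Le Cam and Assouad.

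\section{Preliminaries}

\subsection{Model}

The buyers have independent nonnegative values with prior $\bm D=D_1\times\dots\times D_n$. The winners must be independent in a known loopless matroid with rank function $\rk$, rank $k$, and density $\chi=\max_{A\ne\emptyset}|A|/\rk(A)\ge n/k$. Auctions are dominant strategy incentive compatible and individually rational. The optimal revenue is $\opt(\bm D)$.

For one prior, let $S(p)=\Pr[v\ge p]$. For $q\in(0,1]$ let $v(q)=\max\{p:S(p)\ge q\}$, so that $v(q)\ge p$ if and only if $q\le S(p)$. The revenue curve is $R(q)=qv(q)$. The best profit at cost $t\ge0$ is
\[
U(t)=\sup_p\,(p-t)S(p)=\sup_q\,(R(q)-tq)~.
\]
Subscripts name the buyer, and superscripts name the prior when it is not $\bm D$.

A prior is \emph{regular} if $R$ is concave, and \emph{MHR} if $v(e^{-y})$ is concave in $y\ge0$. These are the usual definitions for priors with densities, extended to allow an atom at the top of the support. The discrete analogues are not included. MHR priors are regular. A regular prior has no other atom, since $R(q)=aq$ on an interval forces $R(q)\le aq$ everywhere. The $[0,1]$-bounded and $[1,H]$-bounded families, $H\ge2$, contain all priors with these supports.

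\subsubsection*{Targeted Samples and Rounds}
A targeted sample from an interval $I\subseteq[0,1]$ with $|I|\ge\Delta$ is $v(u)$, where $u$ is uniform in $I$ and is not revealed. The intervals used in a round may depend only on earlier rounds. An \emph{adaptive} learner has any number of rounds. The learner knows the family. It is \emph{$\ep$-optimal} if on every prior in the family its expected revenue, averaged also over the samples, is at least $(1-\ep)\opt(\bm D)$. For $[0,1]$-bounded priors the target is $\opt(\bm D)-\ep k$.

Throughout, $\ep$ is below a small absolute constant, and $C$ and $c$ denote large and small absolute constants. Tildes hide factors polylogarithmic in $n$, $H$, and $1/\ep$. Set $\theta=1/(\chi H)$ for $[1,H]$-bounded priors and $\theta=1/\chi$ otherwise, so that $d=\Delta/\theta$. Let $L=C\ln(n/(\ep\theta))$.

\subsubsection*{Myerson's Optimal Auction}
For $z\in\mathbb R_+^n$, let $W(z)$ be the largest weight of an independent set. For a bounded prior, let $\varphi$ be the positive part of the ironed virtual value, viewed as a random variable. Myerson's theory \cite{Mye} gives
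\[
U(t)=\E(\varphi-t)^+~,\qquad \opt(\bm D)=\E\,W(\varphi_1,\dots,\varphi_n)~.
\]
If $p$ is an optimal price at cost $t$, then $-S(p)$ is a subgradient of $U$ at $t$. Hence
\begin{equation}\label{eq:sub}
\Pr[\varphi>t]\le S(p)\le\Pr[\varphi\ge t]~.
\end{equation}
For unbounded priors, $\opt(\bm D)$ is the limit of the optimal revenues with values capped at $\bar v\to\infty$, by monotone convergence of the payments.

\subsection{Technical Preliminaries}

\subsubsection*{Matroid Thresholds}
Let $T_i(z)=\inf\{t\ge0:i\notin\spn\{j\ne i:z_j>t\}\}$. It is nondecreasing in $z$ and does not depend on $z_i$.

\begin{lemma}\label{lem:mat}
For $y,z\in\mathbb R^n_+$:
\begin{enumerate}
\item[(a)] $W(z)=W(0,z_{-i})+(z_i-T_i(z))^+$;
\item[(b)] $\sum_iz_i\le\chi W(z)$ and $\sum_iT_i(z)\le\chi W(z)$;
\item[(c)] if $y\ge z$ or $y\le z$, then $W(y)-W(z)\le\sum_i[(y_i-T_i(z))^+-(z_i-T_i(z))^+]$.
\end{enumerate}
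\end{lemma}
\begin{proof}
With $Z_t=\{j:z_j>t\}$, the greedy algorithm gives $W(z)=\int_0^\infty\rk(Z_t)\,dt$. This implies (a). Both $Z_t$ and $\{i:T_i(z)>t\}$ lie in $\spn(Z_t)$, which has at most $\chi\,\rk(Z_t)$ elements. This implies (b). If $Y\supseteq Z$ or $Y\subseteq Z$, submodularity gives $\rk(Y)-\rk(Z)\le\sum_{i\in Y\triangle Z}[\rk(Z\triangle\{i\})-\rk(Z)]$. Integrating over level sets and using (a) gives (c).
\end{proof}

Part (b) shows that $\sum_iU_i(0)\le\chi\,\opt(\bm D)$. For an MHR prior and $q\le1/e$, concavity gives
\begin{equation}\label{eq:tail}
v(q)\le\ln(1/q)\,v(1/e)\le e\ln(1/q)\,U(0)~.
\end{equation}

\subsubsection*{Concentration}
Draw $N$ independent uniform points from an interval. Except with probability $O(N^2)e^{-cL}$, the number $N_J$ of points in every subinterval $J$ satisfies
\begin{equation}\label{eq:count}
\big|\sqrt{N_J}-\sqrt{\E N_J}\big|\le\sqrt L~,\qquad\text{hence}\qquad|N_J-\E N_J|\le2\sqrt{L\,\E N_J}+L~.
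\end{equation}
This follows from Bernstein's inequality and a union bound over the intervals of an $N$-point grid. In the upper bounds we condition on all such events. Their total failure probability is below $\ep$.

\subsubsection*{Information Theory}
The squared Hellinger distance is $\int(\sqrt{dP}-\sqrt{dQ})^2$. We need a weak form of its chain rule; see \cite{Jay} for a stronger one.

\begin{lemma}\label{lem:hel}
A learner interacts with one of two oracles. Let $\eta_j$ be the squared Hellinger distance between the laws of their answers to its $j$-th request. The two transcripts have total variation distance at most $2(\E\sum_j\eta_j)^{1/3}$, where the expectation may be taken under either oracle.
\end{lemma}
\begin{proof}
Stop the learner just before $\sum_j\eta_j$ would exceed $\zeta$. By induction on the number of requests, the stopped transcripts satisfy $\int\sqrt{dP\,dQ}\ge1-\zeta/2$, so their distance is at most $\sqrt\zeta$. Stopping has probability at most $\E\sum_j\eta_j/\zeta$. Add the two bounds and take $\zeta=(\E\sum_j\eta_j)^{2/3}$.
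\end{proof}

\section{Multiple Buyers: Key Ingredients and Upper Bounds}\label{sec:upper}

\begin{theorem}\label{thm:upper}
For every matroid and every $\Delta\in[0,1]$, each entry in the last two columns of Table~\ref{tab} is attained, up to logarithmic factors, by an $\ep$-optimal learner. The adaptive learners for regular and MHR priors use at most two rounds.
\end{theorem}

It suffices to be $\tO(\ep)$-optimal, since we can then rescale $\ep$.

\subsection{Ingredient 1: Pricing Lemma}

A \emph{price rule} is a nondecreasing function $p_i(t)$ of the cost $t\ge0$ that takes finitely many values and is eventually $\infty$. The price $\infty$ earns nothing. Give buyer $i$ the score $z_i=\inf\{t\ge0:p_i(t)>v_i\}$. The \emph{induced auction} runs the greedy algorithm on the positive scores, breaks ties by index, and charges threshold payments.

\begin{lemma}[Pricing Lemma]\label{lem:price}
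Let $\bm E$ be a bounded product prior and $\alpha\in[0,1]$. Suppose that for all $i$ and $t$,
\[
(p_i(t)-t)\,S_i(p_i(t))\ge(1-\alpha)U_i^E(t)-b_i~.
\]
Suppose also that $S_i(p_i(t))\le\Pr[\varphi_i^E\ge t]$ for all $i,t$, or that $S_i(p_i(t))\ge\Pr[\varphi_i^E>t]$ for all $i,t$. Then the induced auction earns at least $(1-\alpha)\opt(\bm E)-\sum_ib_i$ on $\bm D$.
\end{lemma}
\begin{proof}
We have $\Pr[z_i>t]\le S_i(p_i(t))\le\Pr[z_i\ge t]$. So we can couple $z_i$ with $\varphi^E_i$, independently across buyers, such that $z\le\varphi^E$ always or $z\ge\varphi^E$ always.

Write $T_i=T_i(z)$, and let $x_i$ indicate that $i$ wins. Buyer $i$ wins if $z_i>T_i$ and loses if $z_i<T_i$. Hence $W(z)=\sum_i[x_iT_i+(z_i-T_i)^+]$, and Lemma~\ref{lem:mat}(c) gives
\[
\opt(\bm E)\le\sum_i\E\big[x_iT_i+U_i^E(T_i)\big]~.
\]
Given the other bids, buyer $i$ faces a posted price equal to a one-sided limit of $p_i$ at $T_i$. Since $U_i^E$ is continuous, her expected payment is at least $\E[x_iT_i+(1-\alpha)U_i^E(T_i)]-b_i$. Sum over $i$.
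\end{proof}

\begin{lemma}\label{lem:comp}
If $\bm E$ is bounded, $\beta,b_i\ge0$, and $U_i^E(t)\ge U_i(t)-\beta t-b_i$ for all $i,t$, then $\opt(\bm E)\ge(1-2\beta\chi)\opt(\bm D)-\sum_ib_i$.
\end{lemma}
\begin{proof}
Capping lowers $U_i$, so we may assume that $\bm D$ is bounded. Take $\varphi$ and $\varphi^E$ independent, and replace $\varphi_i$ by $\varphi_i^E$ one buyer at a time. By Lemma~\ref{lem:mat}(a), step $i$ lowers $\E W$ by at most $b_i+\beta\,\E\,T_i(\max\{\varphi,\varphi^E\})$. By Lemma~\ref{lem:mat}(b), the total is at most $\sum_ib_i+\beta\chi(\opt(\bm D)+\opt(\bm E))$. Rearrange.
\end{proof}

A \emph{certificate} for a prior is a pair $(a,y)$ with $0\le y\le S(a)$. A finite set of certificates, which always includes $(0,0)$, is \emph{adequate} if for every $t\ge0$,
\begin{equation}\label{eq:adeq}
\max_{(a,y)}\big((1+C\ep)a-t\big)y\ \ge\ U(t)-C\ep t/\chi-b~.
\end{equation}
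Here $b=0$ for the regular family, and $b=C\sup_{x\le C\ep\theta}R(x)$ for the other three.

\begin{lemma}\label{lem:cert}
Adequate certificates for all buyers yield an $\tO(\ep)$-optimal auction.
\end{lemma}
\begin{proof}
Define $E_i$ by letting $S_i^E(p)$, for $p>0$, be the largest $y$ among buyer $i$'s certificates with $a\ge p$, or $0$ if there is none. Then $S_i^E\le S_i$. Let $p_i(t)$ be the highest optimal price for $E_i$ at cost $t$, or $\infty$ if $U^E_i(t)=0$. By \eqref{eq:sub}, the second case of Lemma~\ref{lem:price} applies with $\alpha=b_i=0$. So the revenue is at least $\opt(\bm E)$.

Apply Lemma~\ref{lem:comp} to $\bm E$ with its values multiplied by $1+C\ep$. This gives $\opt(\bm E)\ge(1-O(\ep))\opt(\bm D)-\sum_ib_i$, with $b_i$ as in \eqref{eq:adeq}. For bounded priors $\sum_ib_i=O(\ep n/\chi)=O(\ep k)$, and $\opt(\bm D)\ge k$ in the $[1,H]$ case. For MHR priors, \eqref{eq:tail} gives $\sum_ib_i=O(\ep L)\opt(\bm D)$.
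\end{proof}

Let $f(q)=\ep(q+\theta)$. The certificates \emph{round down} $q$ if $q\le Cf(q)$, or if one of them has $a\ge v(q)$ and $y\ge q-Cf(q)$. Note that
\[
(1+2C\ep)(q-Cf(q))^+\ge q-\min\{q,2C\ep\theta\}~.
\]
So in this case, after enlarging constants, the left side of \eqref{eq:adeq} is at least $R(q)-tq-\sup_{x\le C\ep\theta}R(x)$. If $q\ge1/2$, then $f(q)\le3\ep q$ and the last term can be dropped. In particular, for the bounded and MHR families, certificates that round down every $q$ are adequate.

\subsection{Ingredient 2: Probe Lemma}

A \emph{probe} at $x$ with accuracy $h$ returns $v(u)$ for some unknown $u$ with $|u-x|\le h$. It yields the certificate $(v(u),(x-h)^+)$.

\begin{lemma}[Probe Lemma]\label{lem:probe}
A probe at $x\notin(1-\Delta,\Delta)$ with accuracy $h$ costs $\tO(1+\Delta/h)$ samples. If $\Delta>1/2$ and $0<\vt\le1$, one batch of $\tO(B(\vt)+1/(\ep\vt))$ samples answers all probes at $x\in(1-\Delta,\Delta)$ with accuracy $\ep(x+\vt)/2$.
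\end{lemma}
\begin{proof}
If $x\le1-\Delta$, return the largest of $1+\lceil L\Delta/h\rceil$ samples from $[x,x+\Delta]$. This fails with probability at most $e^{-L}$. If $x\ge\Delta$, use the smallest sample from $[x-\Delta,x]$.

Otherwise let $x'=x-(1-\Delta)$. Draw $N$ samples from $[1-\Delta,1]$ and return the $\lceil Nx'/\Delta\rceil$-th largest. By \eqref{eq:count}, the error is $O(\sqrt{Lx'/N}+L/N)$. Since $x'/x\le2(2\Delta-1)$, we have $x'/(\ep(x+\vt))^2\le2B(\vt)$. So the stated $N$ suffices.
\end{proof}

The \emph{pinpoints} are those numbers $x_l=\theta((1+\ep)^l-1)$ that lie in $(0,1]$. There are $\tO(\ep^{-1})$ of them, and $x_{l+1}=x_l+f(x_l)$. In this section, a probe at $x$ has accuracy $h(x)=\ep x$ for the regular family and $h(x)=f(x)$ otherwise.

When $\Delta>1/2$, we first draw the batch of Lemma~\ref{lem:probe}. For the regular family we take $\vt=x_1=\ep/\chi$, at cost $\tO(B(\ep/\chi)+d\ep^{-2})$. For the bounded families we take $\vt=\theta$, at cost $\tO(B(\theta)+d/\ep)$. The costs below exclude this batch. Since $h(x_l)\ge\ep x_l\ge l\ep^2\theta$,
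\begin{equation}\label{eq:cost}
\text{probing any $m$ distinct pinpoints costs }\tO(m+d\ep^{-2})~.
\end{equation}
When $h=f$, each single probe costs $\tO(1+d/\ep)$.

\begin{lemma}\label{lem:near}
If all pinpoints within $3f(q)$ of $q$ are probed, the certificates round down $q$. For the regular family, if also $q\in[0,1]$ maximizes $R(q)-tq$, where $R(0)=R(0+)$, then \eqref{eq:adeq} holds at $t$.
\end{lemma}
\begin{proof}
If $q<x_2$, then $q\le3f(q)$. Otherwise $x_{l+1}\le q<x_{l+2}$ for some $l\ge1$, and the probe at $x_l$ has $u\le q$ and $y\ge q-3f(q)$. This proves the first claim, and the second when $q\ge1/2$.

For $q<1/2$ we round up. Take the first pinpoint $x$ with $y=(1-\ep)x\ge q$. Then $x\le q+3f(q)$, and its probe has $q\le y\le u\le q+5f(q)$. Concavity and $R(1)\ge0$ give $R(u)\ge R(q)\frac{1-u}{1-q}$, so $v(u)y\ge(1-O(\ep))R(q)$. Since $tq\le R(q)$, we also have $ty\le tq+5\ep R(q)+5\ep t/\chi$. These two bounds imply \eqref{eq:adeq}.
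\end{proof}

\subsection{Ingredient 3: Most Pinpoints Can Be Skipped}

Define
\[
\Phi=\ep^{-1}\sqrt{(1+d)(1+d/\ep)}=\Theta\big(\ep^{-1}+(\sqrt d+d)\ep^{-3/2}\big)~.
\]

\begin{lemma}\label{lem:sweep}
$\tO(\Phi)$ samples give certificates that round down every $q$. They are taken in one round for an MHR prior, and adaptively for a bounded prior.
\end{lemma}
\begin{proof}
Let $g=\lceil\sqrt{(1+d/\ep)/(1+d)}\,\rceil\le\lceil\ep^{-1/2}\rceil$. Probe every $g$-th pinpoint, obtaining $a_j=v(u_j)$. Add $(a,u)=(\infty,0)$ at the start of this list and $(-1,1)$ at the end.

We first determine $s_j=\Pr[v>a_j]\le u_j$ up to $O(f(s_j))$. For an MHR prior, we only need this when $a_j$ is below the top of the support. Then $a_j$ is not an atom, so $s_j=u_j$. For a bounded prior, note that $v(u)>a_j$ implies $u\le s_j$, and $v(u)\le a_j$ implies $u\ge s_j$. So a binary search over the pinpoints works with $\tO(1)$ probes. In both cases all probes together cost $\tO((1+d/\ep)/(g\ep))=\tO(\Phi)$.

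Next, for each $\sigma=1,\frac12,\frac14,\dots$ with $\sigma\ge\theta$, take a \emph{sweep}: sample from $[0,\max\{\sigma,\Delta\}]$ at a rate of $Lg/(\ep\sigma)$ samples per unit length. The sweeps cost $\tO(g(1+d)/\ep)=\tO(\Phi)$. Near a quantile $x$ we use the least $\sigma\ge\min\{1,2(x+\theta)\}$. By \eqref{eq:count}, that sweep measures intervals of length $O(gf(x))$ near $x$ with error $O(f(x))$.

Let $p$ be a value seen in a sweep, and let $j$ be the first index with $a_j<p$. Then $u_{j-1}\le S(p)\le s_j\le u_j$. So $s_j-S(p)=\Pr[a_j<v<p]$ is $O(gf(S(p)))$, and we measure it by counting the sweep values in $(a_j,p)$. This gives a certificate $(p,y)$ with $y\ge S(p)-O(f(S(p)))$.

Finally, if $q>5f(q)$, then by \eqref{eq:count} some sweep sample comes from $[q-5f(q),q]$. Its certificate rounds down $q$.
\end{proof}

\begin{lemma}\label{lem:two}
Adequate certificates can be found in two rounds, with $\tO(\ep^{-1/2}+d\ep^{-2})$ samples for a regular prior and $\tO(\ep^{-1/2}+d\ep^{-3/2})$ samples for an MHR prior.
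\end{lemma}
\begin{proof}
\emph{First round.} Probe all points $z_j=10\sqrt\ep\,\theta(1+\sqrt\ep)^j\le1$, for $j=0,\dots,J$, obtaining $a_j=v(u_j)$. Put $w_j=z_{j+1}-z_j=\sqrt\ep z_j$ and $h_j=h(z_j)$. Then $h_j\le f(z_j)\le w_j/8$. The positive part of the slope of $R$ between $u_j$ and $u_{j+1}$ is
\[
\phi_j=\Big(a_{j+1}-\frac{u_j}{u_{j+1}-u_j}(a_j-a_{j+1})\Big)^+~.
\]
The fraction equals $\ep^{-1/2}$ up to relative error $O(h_j/w_j)$. So we know $\phi_j$ up to $O(a_{j+1}h_j/w_j)$. For $1\le j\le J-2$ let $\Gamma_j=(\phi_{j-1}-\phi_{j+1})/a_j\ge0$, or $0$ if $a_j=0$. We can compute $\hat\Gamma_j>0$ with $\Gamma_j\le\hat\Gamma_j\le\Gamma_j+O(h_j/w_j)$.

\emph{Second round.} Probe the $O(\ep^{-1/2})$ pinpoints in $[0,z_2]\cup[z_{J-2},1]$. For $1\le j\le J-2$, probe every $g_j$-th pinpoint in $[z_{j-1},z_{j+2}]$, where $g_j=\lceil h_j/(\hat\Gamma_jf(z_j))\rceil$. No pinpoint is probed twice.

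\emph{Cost.} Index $j$ asks for $O(1+w_j\hat\Gamma_j/h_j)=O(1+\Gamma_j/\sqrt\ep)$ probes. Consider the indices with $\Gamma_j>0$ and $u_j$ in one dyadic range, and let $i$ be the first. Each has $\phi_{j-1}>0$, so $R(u_j)\ge R(u_i)$ and $a_j\ge a_i/2$. By telescoping, their $\Gamma_j$ sum to at most $2(\phi_{i-1}+\phi_i)/a_i\le4$. So there are $\tO(\ep^{-1/2})$ probes in total, which proves the MHR bound. For a regular prior, the first round costs $\tO(\sum_j(1+\Delta/(\ep z_j)))=\tO(\ep^{-1/2}+d\ep^{-2})$, and \eqref{eq:cost} bounds the second.

\emph{Adequacy.} Fix $t$, and let $q$ maximize $R(q)-tq$. If $q\notin[u_1,u_{J-1}]$, or if $q\in[u_j,u_{j+1}]$ with $g_j=1$, then Lemma~\ref{lem:near} applies.

Otherwise $q\in[u_j,u_{j+1}]$ with $g_j\ge2$. Then some probe has $u\in[u_j,q]$ and $q-u=O(h_j/\hat\Gamma_j)$. By concavity, the slope of $R$ on $[u,q]$ is at most $\phi_{j-1}$, and $t\ge\phi_{j+1}$. Hence
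\[
U(t)-(R(u)-tu)\le(q-u)\Gamma_ja_j=O(h_ja_j)~.
\]
The certificate of this probe has $u-O(h_j)\le y\le u$, so $(v(u)-t)y\ge U(t)-O(h_ja_j)$. Since $R$ is nondecreasing on $[0,q]$, we have $\ep z_ja_j\le2\ep R(u)\le4\ep v(u)y$. In the MHR case $h_ja_j$ has the further term $\ep\theta a_j\le R(\ep\theta)$. This proves \eqref{eq:adeq}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

By Lemma~\ref{lem:cert} it suffices to find adequate certificates. For bounded and regular priors in one round, probe all pinpoints and use Lemma~\ref{lem:near} and \eqref{eq:cost}. For bounded priors the extra batch is absorbed, because $B(\theta)\le d\ep^{-2}$. Lemma~\ref{lem:sweep} gives the adaptive bounded entries, and Lemma~\ref{lem:two} gives the adaptive regular entry. These two lemmas also give both MHR entries when $\Delta\le1/2$. When $\Delta>1/2$ we have $\chi\le2d$, and both MHR entries follow from the next lemma, proved in Appendix~\ref{app}. \qed

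\begin{lemma}\label{lem:iid}
For MHR priors, $\tO(\chi\ep^{-3/2})$ samples per buyer from $[0,1]$ yield an $\tO(\ep)$-optimal auction.
\end{lemma}

\section{Multiple Buyers: Lower Bounds}

\begin{theorem}\label{thm:lower}
Let $\chi\ge2$ and $\Delta\in[0,1]$. For MHR priors assume $\ep\le c/\ln\chi$. Up to logarithmic factors, an $\ep$-optimal learner needs the number of samples per buyer given by:
\begin{enumerate}
\item the one-round and adaptive bounded entries of Table~\ref{tab}, in every matroid with $\chi=n/k$;
\item the one-round regular and MHR entries, in every matroid;
\item the adaptive regular and MHR entries, for a single item.
\end{enumerate}
\end{theorem}

\subsection{Reduction to a Single Buyer}

A \emph{gadget} is a random, uniformly bounded prior together with numbers $t_0>0$, $p_0$, and $\mu$. Every realization must satisfy $S(p_0)\le\mu$, and $(p-t_0)S(p)\le(p_0-t_0)S(p_0)$ for all $p<p_0$. Let $\bar U$ be the supremum of $U(t_0)$ over realizations. A single-buyer learner samples the prior, is then told a cost $t$, and posts a price $p$. Its \emph{regret} is $U(t)-(p-t)S(p)$.

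\begin{lemma}\label{lem:embed}
Let $s$ be an integer with $1\le s\le\chi-1$ and $s\mu\le2/3$. Suppose every single-buyer learner with $N$ samples and $r$ rounds has expected regret at least $\rho$ at cost $t_0$. Then, for some $k'\ge1$, there is a random product prior with $\opt\le k'(t_0+s\bar U)$ on which every learner with $N$ samples per buyer and $r$ rounds loses at least $sk'\rho/3$ in expectation.

For a single item, $k'=1$ and the cost may be any independent bounded random variable $t\ge t_0$. One buyer, the rival, then has virtual value distributed as $t$, and $\opt\le\sup t+s\bar U$.
\end{lemma}
\begin{proof}
Let $A$ attain the density $\chi$, with $A=[n]$ if possible, and let $k'=\rk(A)$. Edmonds' theorem \cite{Edm} says that $A$ contains $j$ disjoint bases of $A$ if $|A\setminus X|\ge j(k'-\rk(X))$ for all $X\subseteq A$. This holds for $j=s+1\le\chi$. Call the buyers in $s$ of these bases \emph{active}, and give them independent gadget priors. The other buyers in $A$ have value $t_0$, and those outside $A$ have value $0$. The bound on $\opt$ follows from $W(\varphi)\le k't_0+\sum_i(\varphi_i-t_0)^+$.

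Condition on the learner's coins and transcript. The likelihood factorizes over buyers, so their priors remain independent. Let $\bar D_i$ be the posterior mean of $D_i$. The learner earns at most $\opt(\bar{\bm D})$ in expectation. Replace $\bar D_i$ by $D_i$, one active buyer at a time. By Lemma~\ref{lem:mat}(a), step $i$ raises the expected optimum by $\E\,G_i(T_i)$, where
\[
G_i(t)=\E[U^{D_i}(t)\mid\text{transcript}]-U^{\bar D_i}(t)\ge0~.
\]
This is the conditional regret of a single-buyer learner that simulates the other buyers. So its average over transcripts at $t=t_0$ is at least $\rho$.

The gadget conditions are preserved by mixtures. Hence, by \eqref{eq:sub}, an active buyer's virtual value exceeds $t_0$ with probability at most $\mu$, under either $D_i$ or $\bar D_i$. Let $X$ contain each active buyer independently with probability $\mu$. The remaining base forces $T_i\ge t_0$, so $\Pr[T_i=t_0]\ge\Pr[i\notin\spn X]$ for every transcript. A set $X$ spans at most $s|X|$ active buyers. So these probabilities sum to at least $sk'(1-s\mu)\ge sk'/3$.

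For a random cost, use $s$ active buyers and the rival, and give the others value $0$. With probability at least $1/3$, independently of the rival, no other active virtual value exceeds $t_0$. Then $T_i=t$, and the same argument applies.
\end{proof}

\subsection{Information in a Targeted Sample}

A prior $D'$ is an \emph{$a$-twist} of $D$ on a quantile interval $J$ if $S^{D'}=\tau\circ S^D$. Here $\tau$ is Lipschitz, is the identity outside $J$, and has $|\tau'-1|\le a\le1/2$.

\begin{lemma}\label{lem:twist}
Let $J_1,\dots,J_m$ have disjoint interiors and length at most $w$. Let $D_j'$ be an $a$-twist of $D_j$ on $J_j$. Suppose that the learner has one round, or that all $D_j$ are equal. Put
\[
\kappa=a^2\min\{1,mw/\Delta\}+\min\{1,aw/\Delta\}~,
\]
and omit the second term if all $J_j\subseteq[1-\Delta,\Delta]$. With at most $cm/\kappa$ samples, the transcripts under $D_j$ and $D'_j$ have total variation distance at most $1/10$ on average over $j$.
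\end{lemma}
\begin{proof}
A sample from $I$ is $v^{D_j}(u)$. Under $D_j$ the density of $u$ is $\mathbf 1_I/|I|$, and under $D_j'$ it is $\tau'\mathbf 1_{\tau^{-1}(I)}/|I|$. If no endpoint of $I$ is interior to $J_j$, the squared Hellinger distance is at most $a^2|I\cap J_j|/|I|$.

At most two other indices remain, and none if all $J_j\subseteq[1-\Delta,\Delta]$. For these, $\tau$ moves each endpoint by at most $aw$, so the squared distance is $O(\min\{1,aw/\Delta\})$. This also covers a one-point interval. The sum over $j$ is therefore $O(\kappa)$ for every $I$. The law of the requests under $D_j$ does not depend on $j$. Apply Lemma~\ref{lem:hel} and Jensen's inequality.
\end{proof}

We often have $w=O(\vt/m)$ and $a=O(\alpha m)$ for some $\vt$ and small $\alpha$. With $d'=\Delta/\vt$,
\begin{equation}\label{eq:kappa}
\kappa=O\Big(\frac{\alpha^2m^2}{1+d'}+\frac1{1+d'/\alpha}\Big)~.
\end{equation}
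Let $m_*\in[\alpha^{-1/2},c/\alpha]$ be an integer of order $\alpha^{-1}\sqrt{(1+d')/(1+d'/\alpha)}$. For $m=m_*$,
\begin{equation}\label{eq:mstar}
m/\kappa=\Omega\big(\alpha^{-1}\sqrt{(1+d')(1+d'/\alpha)}\big)~.
\end{equation}
We also use the two-point bound. If the regrets of every price under two priors sum to at least $\rho$, and the transcripts have distance $\delta$, then the average regret is at least $\rho(1-\delta)/2$.

\subsection{Proof of Theorem~\ref{thm:lower}}

\subsubsection*{Bounded Priors}
We treat $[1,H]$. The $[0,1]$ case follows by taking $H=2$ and halving all values, since then $\opt\ge k/2$. Let $t_0=1$, $\alpha=C\ep$, and $\vt_0=1/(6\chi H)$. Each gadget has a scale $\vt\ge\vt_0$, and we put $A=(H-1)\vt$. It has $\mu\le\min\{4\vt,2/3\}$, $\bar U=O(A)$, and regret $\Omega(\alpha A)$. The largest allowed $s$ is $\Omega(\min\{\chi,1/\vt\})$, so $sA=\Omega(1)$. Lemma~\ref{lem:embed} then gives a relative loss of $\Omega(\alpha)>\ep$.

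\paragraph{Adaptive.} Let $0<\ell\le\vt$ and $\mu=\vt+\ell$. The base prior has $v(q)=H$ for $q\le\vt$, $v(q)=1+A/q$ on $[\vt,\mu]$, and $v(q)=1$ afterwards. Put $p_0=1+A/\mu$. Split $[\vt,\mu]$ into $m\ge2$ equal intervals $J_j$, and let $a=\alpha m\vt/\ell$. The gadget picks a uniform $j$ and applies the twist $\tau(q)=q+a\,\mathrm{dist}(q,[0,1]\setminus J_j)$.

The best profit is then at least $A(1+\alpha/4)$. Any price whose base quantile is not interior to $J_j$ earns at most $A$. By Lemma~\ref{lem:twist}, a learner with $cm/\kappa$ samples finds the right interval with probability at most $1/m+1/10$. Taking $\vt=\ell=\vt_0$ and $m=m_*$ gives the bound $\Omega(\Phi)$.

For $\Delta>1/2$, take instead $\vt=\max\{1-\Delta,\vt_0\}$, $\ell=\min\{\vt,\Delta-\vt\}$, and $m=2$. Then $\mu\le2/3$, $\ell\ge(2\Delta-1)\vt$, and both intervals lie in $[1-\Delta,\Delta]$. If $\ell\ge4\alpha\vt$, then $a\le1/2$ and we get $\Omega(\ell/(\alpha\vt)^2)=\Omega(B(\theta))$. Otherwise $B(\theta)=O(1/(\alpha\vt))=O(\Phi)$.

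\paragraph{One round.} Let $\vt=\vt_0$ and $h=\alpha\vt$. Pick $x$ uniformly in $[\vt,2\vt]$, and pick a random sign. The value is $H$ up to quantile $x\pm h$, then $1+(H-1)x/(4\vt)$ up to quantile $\mu=4\vt$, and then $1$. Put $p_0=1+(H-1)/4$. The two higher values earn $(H-1)(x\pm h)$ and $(H-1)x$. So the regrets of any price under the two signs sum to at least $\alpha A$.

Fix an interval $I$, and write $I\cap[0,4\vt]=[y_1,y_2]$; if this set is empty the sample is useless. Only the probabilities of the two higher values depend on the sign. The squared Hellinger distance is at most
\[
\frac C\Delta\sum_{j=1,2}\frac{h^2}{h+|x-y_j|}~,
\]
because $(\sqrt{(y+h)^+}-\sqrt{(y-h)^+})^2=O(h^2/(h+|y|))$. Its average over $x$ is $O(\alpha^2\vt\ln(1/\alpha)/\Delta)$. In one round, the intervals are independent of $x$. Lemma~\ref{lem:hel} gives $\tilde\Omega(d\ep^{-2})$, and the term $\ep^{-1}$ follows from $\Omega(\Phi)$.

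\subsubsection*{MHR Priors}
Let $1\le s\le\chi-1$, $\mu=\vt=1/(2s)$, $K=\ln(1/\vt)$, and $\alpha=CK\ep$. Both gadgets have costs $O(K)$, $\bar U=O(\vt)$, and regret $\Omega(\alpha\vt)$. So Lemma~\ref{lem:embed} gives a relative loss of $\Omega(\alpha/K)>\ep$.

We specify a nondecreasing hazard rate $\lambda$ on an interval starting at $0$, and put the remaining mass at its right end. Below that end, the virtual value is $p-1/\lambda(p)$. The regret of a price is the integral of the distance between the virtual value and $t$, over the values that the price wrongly accepts or rejects. Suppose that on some interval of values, one prior has virtual values at least $t+\xi$, another has them at most $t-\xi$, and both have density $\Omega(\vt)$. Then the two regrets of any price sum to $\Omega(\xi\vt)$ times the length of that interval.

\paragraph{One round.} Let $m=m_*$, $a=\alpha m\ge1/m$, $p_0=4K$, and $t_0=4K-1$. Pick a uniform $j\in\{0,\dots,m-1\}$ and a random sign. Put $p_j=4K+2j/m$ and $b_j=p_j-t_0\in[1,3)$. The hazard rate is $1/4$ up to $p_j$. On the three thirds of $[p_j,p_j+b_j/(2m)]$ it is $1/b_j$ times
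\[
(1-2a,\ 1+a,\ 1+a)\qquad\text{or}\qquad(1-a,\ 1-a,\ 1+2a)~,
\]
according to the sign. It is nondecreasing because $a$ is small.

The two priors are $O(a)$-twists of each other on $J_j=[\vt e^{-(j+1)/(2m)},\vt e^{-j/(2m)}]$. On the middle third, the virtual value minus $t_0$ is $(p-p_j)+b_j-b_j/(1\pm a)$. This is at least $a/2$ for one sign and at most $-a/2$ for the other. So the regrets sum to $\Omega(a\vt/m)=\Omega(\alpha\vt)$. With $s=\lfloor\chi\rfloor-1$, Lemma~\ref{lem:twist} and \eqref{eq:mstar} give $\tilde\Omega(\Phi)$.

\paragraph{Adaptive.} Let $m=\lceil\alpha^{-1/2}\rceil$, $p_0=2K$, and $t_0=2K-1$. The rival's value is uniform on $[2K,2K+1]$, so the cost is uniform on $[2K-1,2K+1]$. Pick independent signs $\omega_0,\dots,\omega_{m-1}$. The hazard rate is $1/2$ up to $2K$, and
\[
\lambda(2K+z)=1+z+\omega_{\lfloor mz\rfloor}\frac{\sin(2\pi mz)}{2\pi m}\qquad(0\le z<1)~.
\]
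Flipping $\omega_j$ is an $O(1/m)$-twist on a quantile interval of length $O(\vt/m)$. These intervals have disjoint interiors and do not depend on $\omega$. Apply Lemma~\ref{lem:twist} and \eqref{eq:kappa} at each $\omega$. With $cm(1+d'/\alpha)$ samples, flipping a random sign changes the transcript by at most $1/10$ on average.

Without the sine term, the virtual value is $\psi(z)=2K+z-1/(1+z)$, whose slope is in $[1,2]$. When $mz-j\in[\frac1{12},\frac5{12}]$, the sine term shifts it by at least $1/(60m)$ in the direction $\omega_j$. Let $t=\psi(z_0)$ with $mz_0-j\in[\frac16,\frac13]$. For $|z-z_0|\le1/(240m)$, the two choices of $\omega_j$ put the virtual value on opposite sides of $t$, at distance at least $1/(120m)$. So the regrets sum to $\Omega(\vt/m^2)$. For each $j$ such costs have probability at least $1/(12m)$. Summing over $j$ gives expected regret $\Omega(\alpha\vt)$. With $s=n-1$, the bound is $\tilde\Omega(\ep^{-1/2}+d\ep^{-3/2})$.

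\subsubsection*{Regular Priors}
The MHR gadgets with $s=1$ have $K=\ln2$. They give the terms $\ep^{-1}$ and $\ep^{-1/2}$ with no condition relating $\ep$ and $\chi$. It remains to prove $\Omega(d\ep^{-2}+B(\ep/\chi))$ for adaptive learners.

Let $s=\lfloor\chi\rfloor-1$, $A=1/s$, $\alpha=C\ep$, and $\vt\in[3\alpha A,A/3]$. Let $\Lambda_+$ and $\Lambda_-$ be the tent functions on $[\vt,2\vt]$ with height $1$ and peaks at $4\vt/3$ and $5\vt/3$. The gadget picks one of two concave revenue curves:
\[
R_\pm(q)=\begin{cases}q+Aq/\vt&q\le\vt~;\\ q+A(1+\alpha\Lambda_\pm(q))&\vt\le q\le2\vt~;\\ 2\vt+A&q\ge2\vt~.\end{cases}
\]
Take $t_0=1$, $\mu=2\vt$, and $p_0=1+A/\mu$.

On $[\vt,2\vt]$ we have $v_\pm=1+A/g_\pm$, where $g_\pm(q)=q/(1+\alpha\Lambda_\pm(q))$. These maps fix the endpoints and have derivative $1+O(\alpha)$. So the priors are $O(\alpha)$-twists of each other, and the two quantiles of any price differ by $O(\alpha\vt)$. Since $\Lambda_++\Lambda_-\le3/2$, its two regrets sum to at least $\alpha A/3$. Thus Lemma~\ref{lem:embed} gives a relative loss of $\Omega(\alpha)$ when Lemma~\ref{lem:twist} applies with $m=1$.

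Taking $\vt=3\alpha A$ gives $\Omega(\Delta/(\alpha\vt))=\Omega(d\ep^{-2})$. If $1-\Delta>A/3$, this dominates $B(\ep/\chi)$. Otherwise take $\vt=\max\{1-\Delta,3\alpha A\}$. Then $[\vt,2\vt]\subseteq[1-\Delta,\Delta]$, and the bound is $\Omega(1/(\alpha^2\vt))=\Omega(B(\ep/\chi))$. \qed

\section{Bounded Values: Limited Rounds}

\begin{theorem}\label{thm:rounds}
Consider a single item, $n\ge2$ buyers with $[0,1]$-bounded priors, and $1/n\le\Delta\le1/2$. For every $r\ge1$, the number of samples per buyer that is necessary and sufficient for an $\ep$-optimal learner with $r$ rounds is $\tilde\Theta(n\Delta\ep^{-\gamma_r})$. The upper bound holds in every matroid, with $\chi$ in place of $n$.
\end{theorem}

Theorems~\ref{thm:upper} and~\ref{thm:lower} cover $r=1$. If $4^r\ge c\ln(1/\ep)$, then $\ep^{-\gamma_r}=\Theta(\ep^{-3/2})$. In that range the lower bound is Theorem~\ref{thm:lower}, and the upper bound follows from the smallest such $r$. So we may assume that $r\ge2$ and that $2^r$ is at most logarithmic.

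Put $M=\ep^{-\gamma_r}$, $w=M\ep^2$, and $X=M^{2/3}\ep=\ep^{-1/(2\cdot4^r-5)}$. Both bounds follow the recursion
\begin{equation}\label{eq:rec}
e_\ell=e_{\ell-1}^{1/4}M^{-1/2}~.
\end{equation}
The definition of $\gamma_r$ is equivalent to $M^{2/3}w=X^{4^r}$. So starting from $e_0=w$ gives
\begin{equation}\label{eq:sol}
e_\ell=M^{-2/3}X^{4^{r-\ell}}~,\qquad e_{r-1}=w^2~,\qquad e_r=\ep~.
\end{equation}

\subsection{Upper Bound}

Treat each scale $\sigma=1,\frac12,\dots$ with $\sigma\ge\theta/2$ in parallel, and measure quantiles in units of $\sigma$. We will estimate every $S(p)$ that is at most one unit, with error $O(L\ep)$ units. As in Lemma~\ref{lem:sweep}, the values in the sweep below then round down every $q$, with $O(L\ep)$ in place of $\ep$. Lemma~\ref{lem:cert} completes the proof.

We use two kinds of measurements. In both, a rate of $\lambda\ge1$ samples per unit costs $O(\lambda d)$ samples.
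\begin{itemize}
\item One \emph{sweep} at rate $M$ covers the first three units, or all quantiles if there are fewer. It measures any difference $S(a)-S(a')$ of size at most $y$ there, with error $O(\sqrt{Ly/M}+L/M)$.
\item Suppose $S(a)$ is known to lie in an interval $J$ of length at most $3w$. Since $\Delta\le1/2$, some interval of true length $\max\{\Delta,\sigma/2\}$ contains $J$ and shares an endpoint with it. Sample it at rate $\lambda$, and count the values on that endpoint's side of $a$. This \emph{endpoint measurement} of $S(a)$ is unbiased, with error $O(\sqrt{L|J|/\lambda}+L/\lambda)$. By Bernstein's inequality, the mean error of $K$ independent ones obeys the same bound with $K\lambda$ in place of $\lambda$.
\end{itemize}

\paragraph{Round 1.} Take the sweep. Probe the points $jw$ in the first two units with accuracy $w/2$, obtaining values $a_j$. This costs $\tO(d/w^2)\le\tO(dM)$. Call $j$ an \emph{anchor} if $a_{j+1}<a_j$. For an anchor, $S(a_j)\in[(j-1)w,(j+2)w]$. For every $j$, also draw an independent batch at rate $Mw$ for an endpoint measurement on this interval.

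By comparing a price $p$ with the $a_j$, we find an anchor, or an end of the quantile space, within $O(w)$ of $S(p)$. The sweep measures the difference with error $O(L\ep)$, because $\sqrt{w/M}=\ep$. So it suffices to locate the anchors.

The \emph{class} of anchor $j$ is the largest power of two $K\ge1$ such that the dyadic cell of length $1/K$ containing $jw$ holds at least $K$ anchors. Then $K^{-2}\ge w/2$. There are $O(K^2)$ anchors of class $K$, since each lies in a cell of length $1/(2K)$ holding fewer than $2K$ anchors.

Treat each class separately, and run \eqref{eq:rec} from $e_0=K^{-2}$. Then $e_\ell\ge M^{-2/3}$, and $e_\ell\ge w^2/2$ for $\ell<r$. We claim that after round $\ell<r$, each anchor of the class is located up to $CLe_\ell$.

For $\ell=1$, take endpoint measurements of $K$ anchors in its cell, transfer each to the given anchor using the sweep, and average. Given the probes, the measurements are independent. Both sources of error are $O(L/\sqrt{KM})=O(Le_1)$.

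\paragraph{Rounds $2$ to $r-1$.} In round $\ell$, use cells of length $\sqrt{e_{\ell-1}}$. In each cell containing anchors of the class, make an endpoint measurement of one of them at rate $M\sqrt{e_{\ell-1}}$. The error is $O(\sqrt C Le_\ell)$. The sweep transfers the result to the others with further error $O(Le_\ell)$. For large $C$ this proves the claim.

\paragraph{Round $r$.} Make an endpoint measurement of every anchor of the class at rate $Me_0$. The error is $O(L)(\sqrt{e_{r-1}/(Me_0)}+1/(Me_0))$. This decreases with $e_0$, and $e_0\ge w/2$. So by \eqref{eq:sol} it is $O(L\ep)$.

Each round uses total rate $O(M)$ per class and scale. The total cost is $\tO(dM)$.

\subsection{Lower Bound}

We hide $r$ nested perturbations in the prior. The learner cannot place endpoints well enough to detect one of them until it has learned the previous one.

Define $M,w,X$ and \eqref{eq:sol} with $\alpha=C\ep$ in place of $\ep$. We may assume $4^r<c\ln(1/\ep)$, so $X$ exceeds a large constant. Round $w$ and $w_\ell=2\sqrt{e_{\ell-1}}$ down to powers of two. Then $w_r=2w$, $w_\ell=\Theta(Me_\ell^2)$, and $e_{\ell-1}/e_\ell\ge X^3$.

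\paragraph{The gadget.} For $1\le\ell\le r$, split $[0,1]$ into level-$\ell$ cells of length $w_\ell$. Put a symmetric tent on each cell, with an independent random height. The height is uniform in $[-e_\ell,e_\ell]$ for $\ell<r$, and is $\pm e_r$ for $\ell=r$. Let $\xi_i$ be the sum of all tents at $iw$, for $0\le i\le1/w$. Then $|\xi_i|\le w/10$.

Let $s=n-1$ and $\vt=1/(6s)$, so $d'=\Delta/\vt\ge3$. Draw $h_0$ uniformly from $[0,w]$. Define
\[
q_i=\vt(1+h_0+iw)~,\qquad \phi_i=\tfrac12-\tfrac{iw}4~,\qquad v_0=1~,\qquad v_iq_i=v_{i-1}q_{i-1}+\phi_i\vt w~.
\]
Then $0<v_{i-1}-v_i\le w$ and $v_i-\phi_i\ge1/4$. The prior is supported on the $v_i$ and $0$, with $S(v_i)=q_i+\vt\xi_i$. It is a gadget with $t_0=p_0=1/4$ and $\mu=3\vt$.

A level-$r$ cell determines a chain of nested cells $Q_1\supset\dots\supset Q_r$, with heights $h_1,\dots,h_r$. Call the chain \emph{central} if each cell after the first lies in the middle half of the previous one. A $2^{1-r}$ fraction of the chains is central. The cost is $\phi_i$, where $iw$ is the midpoint of $Q_r$ for a uniformly random central chain. A rival with this virtual value distribution exists and has values in $[\frac14,\frac12]$: let its value at quantile $q$ be the mean of the top $q$ fraction of the costs.

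\paragraph{The learner must find the sign of $h_r$.} At cost $\phi_i$, the profit of $v_j$ minus that of $v_{j-1}$ is
\[
\vt\big[(\phi_j-\phi_i)w+(v_j-\phi_i)(\xi_j-\xi_{j-1})-(v_{j-1}-v_j)\xi_{j-1}\big]~.
\]
Levels below $r$ contribute $O(w\sum_{\ell<r}e_\ell/w_\ell)=O(e_r/X^3)$ to the bracket. Level $r$ contributes $O(e_r)$, and exactly $(v_i-\phi_i)h_r$ when $j=i$. For $j\ne i$ the first term dominates, since its size is at least $w^2/4=\Omega(X^3e_r)$. So every price above $v_i$ has regret $\Omega(\alpha\vt)$ if $h_r>0$, and every other price does if $h_r<0$. By Lemma~\ref{lem:embed}, it suffices to show that a learner with $N$ samples, told the chain afterwards, guesses this sign wrongly with probability at least $1/4$.

\paragraph{A hybrid oracle.} Use the coordinate $q/\vt-1$ for quantiles. Abort the learner, with an arbitrary guess, just before it places more than $N_\ell=Cr2^rNw_\ell$ endpoints within $5w$ of $Q_\ell$ for some $\ell$. Under the true oracle, the requests are independent of the chain. So by Markov's inequality the learner aborts with probability at most $1/10$.

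Let $h'_1,\dots,h'_r$ be independent copies of $h_1,\dots,h_r$. In round $j$, the hybrid oracle answers from the prior in which $h_j,\dots,h_r$ are replaced by their copies. Under this oracle, the transcript is independent of $h_r$, so the guess is wrong with probability $1/2$. Also, the requests of round $j$ do not depend on $h_{j-1},\dots,h_r$.

Fix a request $I$ in round $j$. Pass from the hybrid prior to the true prior by changing $h_\ell'$ to $h_\ell$ for $\ell=j,\dots,r$, in this order. Step $\ell$ moves the boundaries between atoms in $Q_\ell$ by $O(e_\ell)$. It changes the masses of those atoms by a relative amount $O(e_\ell/w_\ell)$. So the atoms inside $I$ contribute $O(e_\ell^2/(w_\ell d'))$ to the squared Hellinger distance.

An endpoint of $I$ matters only if it is within $5w$ of $Q_\ell$. If its distance to the nearest moving boundary is $y$, the atoms that it cuts contribute $O(e_\ell^2/((e_\ell+y)d'))$. Now condition on everything except $h_{\ell-1}$. Under the hybrid oracle this fixes $I$. Since the chain is central, $h_{\ell-1}$ shifts each such boundary uniformly over a range of length $\Theta(e_{\ell-1})$. The boundaries are $\Theta(w)$ apart and $e_{\ell-1}=O(w)$. Hence $\E[1/(e_\ell+y)]=O(\ln(1/\alpha)/e_{\ell-1})$.

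Combining the steps by the triangle inequality costs a factor $r$. The expected sum of squared Hellinger distances under the hybrid oracle is therefore at most
\[
\frac{Cr}{d'}\sum_{\ell=1}^r\Big(\frac{Ne_\ell^2}{w_\ell}+\frac{N_\ell\,e_\ell^2\ln(1/\alpha)}{e_{\ell-1}}\Big)=O\Big(\frac{r^32^r\ln(1/\alpha)\,N}{d'M}\Big)~.
\]
Apply Lemma~\ref{lem:hel} for each chain and each choice of the heights and copies, and average. Unless $N=\tilde\Omega(d'M)$, the two transcripts are within $1/10$ on average. The true learner then errs with probability at least $\frac12-\frac1{10}-\frac1{10}>\frac14$. Since $d'M=\Theta(n\Delta\ep^{-\gamma_r})$, Theorem~\ref{thm:rounds} follows. \qed

\appendix
\section{Missing Proof in Section~\ref{sec:upper}}\label{app}

\begin{proof}[Proof of Lemma~\ref{lem:iid}]
Fix a buyer. Take $N=\lceil L^3\ep^{-3/2}/\theta\rceil$ samples, let $\bar v$ be the largest, and put $\nu=L/N$. Except with probability $Ne^{-L}$, all sampled quantiles are at least $e^{-L}$. Then $S(\bar v)\ge e^{-L}$, and $\bar v\le eLU(0)$ by \eqref{eq:tail}. Also $\Pr[v>\bar v]\le\nu$ by \eqref{eq:count}.

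Let $E$ be the law of $\min\{v,\bar v\}$, which is MHR. It satisfies $U^E(t)\ge U(t)-\sup_{x\le\nu}R(x)$. Lemma~\ref{lem:comp} and \eqref{eq:tail} give $\opt(\bm E)\ge(1-\tO(\ep))\opt(\bm D)$.

\emph{The price rule.} For $0\le a<b\le\bar v$, let $\delta=1-S(b)/S(a)$. Let $\hat m$ and $\hat q$ be the fractions of samples in $[a,b)$ and $[a,\infty)$. Define
\[
\underline\delta=\bigg(\frac{(\sqrt{\hat m}-\sqrt\nu)^+}{\sqrt{\hat q}+\sqrt\nu}\bigg)^2~,\qquad \xi=\sqrt{\nu/S(a)}~.
\]
By \eqref{eq:count}, $\sqrt\delta-4\xi\le\sqrt{\underline\delta}\le\sqrt\delta$. Hence $0\le\delta-\underline\delta\le8\xi\sqrt\delta$.

Call $b$ \emph{plausible} at cost $t$ if $(b-t)(1-\underline\delta)\ge a-t$ for all $a<b$. This property is preserved when $t$ increases, and when $b$ is raised to the smallest sample at or above it. Let $p(t)$ be the highest plausible sample for $t<\bar v$, and $\infty$ otherwise.

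For $t<\bar v$, an optimal price for $E$ is plausible, because $\underline\delta\le\delta$. So $p(t)$ exists and is at least that price. By \eqref{eq:sub}, $S(p(t))\le\Pr[\varphi^E\ge t]$, which is the first case of Lemma~\ref{lem:price}.

\emph{Its profit.} Fix $t<\bar v$. Let $a>t$ be optimal for $E$, and suppose $b=p(t)>a$; otherwise there is no loss. Put $\Lambda=(b-t)/(a-t)$. The relative loss is $\rho=1-\Lambda(1-\delta)$.

By optimality, the concave function $v^E(e^{-y})$ has right derivative at most $a-t$ at $y=\ln(1/S(a))$. Hence $\Lambda\le1-\ln(1-\delta)\le1+L$, and
\[
\rho\ge\delta+(1-\delta)\ln(1-\delta)\ge\delta^2/2~.
\]
Plausibility gives $\Lambda(1-\underline\delta)\ge1$. Therefore
\[
\rho\le\Lambda(\delta-\underline\delta)\le8(1+L)\,\xi\,(2\rho)^{1/4}~.
\]
It follows that $\rho=O((L\xi)^{4/3})=O(\ep(\theta/S(a))^{2/3})=O(\ep+\ep\theta/S(a))$.

The loss $\rho\,U^E(t)$ is thus $O(\ep\,U^E(t)+\ep\theta\bar v)$. Summed over buyers, the terms $\ep\theta\bar v$ are $O(\ep L)\opt(\bm D)$. Lemma~\ref{lem:price} completes the proof.
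\end{proof}

\end{document}
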